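\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Morita equivalence for partial Brauer algebras]{A counting proof of the Morita equivalence\\ for partial Brauer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Martin and Mazorchuk that, over any commutative ring in which
$\delta'$ and $\delta-1$ are invertible, the partial Brauer algebra $\mathfrak{R}_n(\delta,\delta')$ is Morita
equivalent to $\mathfrak{B}_n(\delta-1)\oplus\mathfrak{B}_{n-1}(\delta-1)$. The proof sends each diagram to a multiple of the
sum of its subdiagrams. The shift of the parameter then comes from the binomial formula.
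\end{abstract}
\maketitle

\section{Introduction and description of the results}\label{s1}

Throughout, $\Bbbk$ is a commutative ring with identity and $\Bbbk^{\times}$ is the set of its invertible elements.
We fix an integer $n\geq 1$ and $\delta,\delta'\in\Bbbk$. For $s\geq 0$ we write $\underline{s}:=\{1,\dots,s\}$ and
$\underline{s}':=\{1',\dots,s'\}$. The symbol $\equiv$ stands for Morita equivalence.

The {\em Brauer algebra} $\mathfrak{B}_n(\delta)$ of \cite{Br} has the perfect matchings of
$\underline{n}\cup\underline{n}'$ as a basis. Two matchings are multiplied by gluing them together and replacing each
closed loop by the scalar $\delta$. If vertices may remain unmatched, then gluing also creates open
strings. Replacing each of these by $\delta'$ gives the {\em partial Brauer algebra}
$\mathfrak{R}_n(\delta,\delta')$, also known as the rook Brauer algebra. Martin and Mazorchuk reduced its
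representation theory to that of Brauer algebras by means of the following result, in which
$\mathfrak{B}_0(\delta-1)=\Bbbk$.

\begin{theorem}[{\cite[Theorem~1]{MM}}]\label{thm1}
If $\delta'$ and $\delta-1$ belong to $\Bbbk^{\times}$, then
\begin{displaymath}
\mathfrak{R}_n(\delta,\delta')\;\equiv\;\mathfrak{B}_n(\delta-1)\oplus\mathfrak{B}_{n-1}(\delta-1).
\end{displaymath}
\end{theorem}

Section~\ref{s2} contains the definitions. These include a second, {\em dilute}, product of diagrams, in which a loop
has weight $\delta-1$ and an edge meeting an unmatched vertex gives zero. In Section~\ref{s3} we prove
Theorem~\ref{thm1}. Summation over subdiagrams turns the usual product into the dilute one, because each loop is
either erased, with weight $1$, or kept, with weight $\delta-1$. For the dilute product the two Brauer algebras
can be read off from the diagram basis. The only result we quote is the standard one: if $e$ is an idempotent of a unital
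algebra $A$ and $AeA=A$, then $A\equiv eAe$, see \cite[\S 18]{La}. Section~\ref{s4}, which is not needed for
Theorem~\ref{thm1}, treats non-invertible $\delta-1$ and planar diagrams.

The proof in \cite{MM} builds a basis of decorated diagrams, which are alternating sums of ordinary ones, and derives
its multiplication rule. It then splits the algebra into an even and an odd ideal and analyzes each of them separately.
Doty and Giaquinto \cite[Section~2]{DG} derive the same rule by moving idempotents along strings, case by case.
Our Proposition~\ref{prop2} is equivalent to that rule (see Remark~\ref{rem3}), so what we contribute is the argument.
Running the change of basis in the opposite direction removes all signs and cancellations, and a single count replaces
the calculus of decorated diagrams. The even and odd ideals are not needed either. We treat both summands with one
idempotent, using capping diagrams like those in \cite[Section~3]{MM}.

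The dilute product comes from statistical mechanics, see \cite{GW,BS}. Sums over subdiagrams appear there as the
dashed strings of \cite[\S 2.1]{BS}, and Nurcombe \cite[\S 3.1]{Nu} notes that the dilute Temperley-Lieb algebra with
parameter $\beta$ contains a unital copy of the Temperley-Lieb algebra with parameter $\beta+1$. The idea of
summing over all smaller elements in order to pass from a semigroup to a category is due to Solomon and Steinberg, see
\cite{So} for the rook monoid and \cite[Theorem~4.2]{St} for finite inverse semigroups.

\section{Preliminaries}\label{s2}

\subsection{Diagram calculus}\label{s2.1}

A {\em diagram} is a set $d$ of pairwise disjoint two-element subsets of $\underline{n}\cup\underline{n}'$, called
{\em edges}. We draw $\underline{n}$ on the left and $\underline{n}'$ on the right. Thus $|d|$ is the number of edges of
$d$, and every subset of $d$ is again a diagram. Let $\mathtt{R}_n$ be the set of all diagrams, and let $d^{\star}$ be
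the mirror image of $d$, obtained by interchanging $i$ and $i'$ for all $i$.

For $d_1,d_2\in\mathtt{R}_n$ form the graph $d_1|d_2$ by identifying the vertex $i'$ of $d_1$ with the vertex $i$ of $d_2$,
for all $i$, and keeping all $|d_1|+|d_2|$ edges. The $n$ identified vertices form the {\em equator} and have degree at
most two. The remaining vertices are {\em outer} and have degree at most one. Hence each connected component is of
exactly one of the following kinds, where a cycle may have length two and a path may be a single vertex:
\begin{enumerate}[(I)]
\item a {\em loop}, that is, a cycle (necessarily inside the equator);
\item a {\em link}, that is, a path joining two different outer vertices;
\item a {\em stub}, that is, a path with exactly one outer vertex;
\item an {\em open string}, that is, a path inside the equator.
\end{enumerate}
The diagram $d_1\circ d_2$ has one edge for each link, joining the ends of that link. Let $k=k(d_1,d_2)$ be the number
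of loops and $m=m(d_1,d_2)$ the number of open strings. The algebra $\mathfrak{R}_n=\mathfrak{R}_n(\delta,\delta')$ is
the free $\Bbbk$-module on $\mathtt{R}_n$ with the associative product
\begin{equation}\label{eq1}
d_1d_2=\delta^{k}\,{\delta'}^{m}\,d_1\circ d_2 .
\end{equation}
The perfect matchings span the subalgebra $\mathfrak{B}_n(\delta)$.

For components of kinds (I)--(IV), the number of edges minus the number of equator vertices is $0$, $1$, $0$ and $-1$,
respectively. Adding over all components gives $|d_1|+|d_2|-n=|d_1\circ d_2|-m$, that is,
\begin{equation}\label{eq2}
(n-|d_1|)+(n-|d_2|)=m+(n-|d_1\circ d_2|).
\end{equation}

\subsection{The dilute product}\label{s2.2}

Put $t:=\delta-1$. For $d\in\mathtt{R}_n$ let $l(d)$, respectively $r(d)$, be the set of all $i\in\underline{n}$ such that
$i$, respectively $i'$, lies on an edge of $d$. Let $\mathfrak{D}_n$ be the free $\Bbbk$-module on $\mathtt{R}_n$ with the
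bilinear product
\begin{equation}\label{eq3}
d_1*d_2:=
\begin{cases}
t^{\,k(d_1,d_2)}\,d_1\circ d_2, & \text{if } r(d_1)=l(d_2);\\
0, & \text{otherwise}.
\end{cases}
\end{equation}
There is no need to check associativity, since it will follow from Proposition~\ref{prop2}.

For $X\subset\underline{n}$ set $\varepsilon_X:=\{\{i,i'\}:i\in X\}$. By \eqref{eq3}, the product $\varepsilon_X*d$
equals $d$ if $l(d)=X$ and is zero otherwise. The same holds for $d*\varepsilon_X$, with $r(d)$ in place of $l(d)$. So
the $\varepsilon_X$ are orthogonal idempotents, and their sum is the identity of $\mathfrak{D}_n$.

\section{Morita equivalence theorem}\label{s3}

From now on we assume $\delta'\in\Bbbk^{\times}$.

\subsection{Summation over subdiagrams}\label{s3.1}

\begin{proposition}\label{prop2}
The $\Bbbk$-linear map $\Phi:\mathfrak{R}_n\to\mathfrak{D}_n$ given by
\begin{displaymath}
\Phi(d):={\delta'}^{\,n-|d|}\sum_{a\subset d}a,\qquad d\in\mathtt{R}_n,
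\end{displaymath}
is an isomorphism of algebras.
\end{proposition}

\begin{proof}
If diagrams are ordered by their number of edges, then the matrix of $\Phi$ is triangular with powers of $\delta'$ on
the diagonal. Hence $\Phi$ is bijective.

Let $d_1,d_2\in\mathtt{R}_n$. To choose $a_1\subset d_1$ and $a_2\subset d_2$ is to choose a set of edges of $d_1|d_2$.
The condition $r(a_1)=l(a_2)$ says that every equator vertex lies on either zero or two chosen edges. This holds
exactly when the chosen set is a union of whole loops and whole links. Indeed, the condition forces us to take all or
none of the edges of each component, and a stub or open string that has an edge ends at an equator vertex of degree one.
Conversely, each equator vertex of a loop or link has degree two.

Thus a pair with $r(a_1)=l(a_2)$ amounts to an arbitrary set $K$ of loops together with an arbitrary set of links. The
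latter is the same thing as a subdiagram $c\subset d_1\circ d_2$, and then $a_1*a_2=t^{|K|}c$. Since
$\sum_K t^{|K|}=(1+t)^k=\delta^k$, we obtain
\begin{displaymath}
\Big(\sum_{a_1\subset d_1}a_1\Big)*\Big(\sum_{a_2\subset d_2}a_2\Big)=\delta^{k}\sum_{c\subset d_1\circ d_2}c .
\end{displaymath}
Multiply both sides by $\delta'$ raised to the power \eqref{eq2}. The result is
$\Phi(d_1)*\Phi(d_2)=\delta^k{\delta'}^m\,\Phi(d_1\circ d_2)$, which equals $\Phi(d_1d_2)$ by \eqref{eq1}.
\end{proof}

\subsection{The two Brauer algebras}\label{s3.2}

Consider the idempotent $e:=\varepsilon_{\underline{n}}+\varepsilon_{\underline{n-1}}$ of $\mathfrak{D}_n$, and let $J$ be
the two-sided ideal it generates.

\begin{proposition}\label{prop3}\leavevmode
\begin{enumerate}[$($i$)$]
\item\label{prop3.1} There is an isomorphism $e*\mathfrak{D}_n*e\cong\mathfrak{B}_n(t)\oplus\mathfrak{B}_{n-1}(t)$.
\item\label{prop3.2} If $t\in\Bbbk^{\times}$, then $J=\mathfrak{D}_n$.
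\end{enumerate}
\end{proposition}

\begin{proof}
The algebra $e*\mathfrak{D}_n*e$ has as a basis the diagrams $d$ with
$l(d),r(d)\in\{\underline{n},\underline{n-1}\}$. As $|l(d)|+|r(d)|=2|d|$ is even, such a diagram has $l(d)=r(d)$. So the
basis consists of the perfect matchings of $\underline{s}\cup\underline{s}'$ for $s=n$ and for $s=n-1$. By \eqref{eq3},
matchings with the same $s$ multiply as in $\mathfrak{B}_s(t)$, and matchings with different $s$ multiply to zero. This
proves claim~\eqref{prop3.1}.

Let $X=\{x_1<\dots<x_p\}\subset\underline{n}$. One of the numbers $n$ and $n-1$ has the form $p+2j$ with $j\geq 0$. Let
$b$ be the diagram with the edges
\begin{displaymath}
\{x_i,i'\}\quad(1\leq i\leq p)\qquad\text{and}\qquad\{(p+2i-1)',(p+2i)'\}\quad(1\leq i\leq j).
\end{displaymath}
Then $r(b)=\underline{p+2j}$, so $b=b*e\in J$. In $b|b^{\star}$ the edges of the first family form links from $x_i$ to
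$x_i'$, and those of the second form $j$ loops. Hence $t^j\varepsilon_X=b*b^{\star}\in J$. If $t$ is invertible, then
$J$ contains every $\varepsilon_X$, and therefore the identity. This proves claim~\eqref{prop3.2}.
\end{proof}

Under the hypotheses of Theorem~\ref{thm1}, Propositions~\ref{prop2} and~\ref{prop3} give
\begin{displaymath}
\mathfrak{R}_n\;\cong\;\mathfrak{D}_n\;\equiv\;e*\mathfrak{D}_n*e\;\cong\;
\mathfrak{B}_n(\delta-1)\oplus\mathfrak{B}_{n-1}(\delta-1),
\end{displaymath}
and the theorem is proved.

\begin{remark}\label{rem3}
The fully decorated diagram of \cite{MM} is $\langle d\rangle=\sum_{a\subset d}(-1/\delta')^{|d|-|a|}\,a$. By inclusion and
exclusion, $\Phi(\langle d\rangle)={\delta'}^{\,n-|d|}d$. In this way Proposition~\ref{prop2} recovers the multiplication rule of
\cite[Proposition~2]{MM} and \cite[Section~2]{DG}.
\end{remark}

\section{The degenerate and the planar case}\label{s4}

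\subsection{The case of non-invertible $\delta-1$}\label{s4.1}

The invertibility of $t$ was used only in Proposition~\ref{prop3}\eqref{prop3.2}. The next statement measures what is lost
without it.

\begin{proposition}\label{prop5}
For $n\geq 2$ we have $\mathfrak{D}_n/J\cong\Bbbk/t\Bbbk$.
\end{proposition}

\begin{proof}
Let $J'$ be the span of $t\varepsilon_{\varnothing}$ and all nonempty diagrams. It suffices to show that $J=J'$.
If $r(d_1)=l(d_2)$, then every edge of $d_1|d_2$ lies on a link or a loop. Hence $d_1*d_2\in J'$ whenever $d_1$ or $d_2$
is nonempty. Since also $t\mathfrak{D}_n\subset J'$, the span $J'$ is an ideal. It contains $e$ because $n\geq 2$, so
$J\subset J'$.

For $X\neq\varnothing$ take $p$, $j$ and $b$ as in the proof of Proposition~\ref{prop3}. Let $c$ be the diagram with the
edges $\{x_i,i'\}$ for $1\leq i<p$, the edge $\{x_p,(p+2j)'\}$, and the edges $\{(p+2i-2)',(p+2i-1)'\}$ for $1\leq i\leq j$.
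In $b|c^{\star}$ the link from $x_p$ to $x_p'$ runs through the equator vertices $p,p+1,\dots,p+2j$, and there are no
loops. So $\varepsilon_X=b*c^{\star}\in J$. As $d=\varepsilon_{l(d)}*d=d*\varepsilon_{r(d)}$, every nonempty diagram $d$
lies in $J$. Finally, $g:=\{\{1',2'\}\}$ gives $t\varepsilon_{\varnothing}=g*g^{\star}\in J$.
\end{proof}

Let $\Bbbk$ be a field, $\delta=1$ and $n\geq 2$. Simple modules not annihilated by $e$ correspond bijectively to simple
modules over $e*\mathfrak{D}_n*e$, see \cite[\S 6.2]{Gr}. Therefore $\mathfrak{R}_n$ has exactly one more simple module than
$\mathfrak{B}_n(0)\oplus\mathfrak{B}_{n-1}(0)$, and the two algebras are not Morita equivalent. Over $\mathbb{C}$ this was
observed in \cite[\S 6.2]{MM}.

\subsection{The Motzkin and Temperley-Lieb algebras}\label{s4.2}

The planar diagrams span the Motzkin algebra inside $\mathfrak{R}_n$ and the dilute Temperley-Lieb algebra with parameter
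$\delta-1$ inside $\mathfrak{D}_n$. A subdiagram of a planar diagram is planar, so the triangular map $\Phi$ restricts to
an isomorphism between these two algebras. Such an isomorphism was suggested in \cite[Appendix~A]{JRS}, and it can also be
read off from \cite[Section~2]{DG}. The diagrams $\varepsilon_X$ and $b$ are planar as well. Hence Section~\ref{s3} also proves
the planar form of Theorem~\ref{thm1} indicated in \cite[\S 6.3]{MM}: if $\delta',\delta-1\in\Bbbk^{\times}$, then the Motzkin algebra is
Morita equivalent to the direct sum of the Temperley-Lieb algebras of ranks $n$ and $n-1$ with parameter $\delta-1$.

\begin{thebibliography}{JRS}

\bibitem[BS]{BS} J.~Bellet\^ete, Y.~Saint-Aubin. The principal indecomposable modules of the dilute Temperley-Lieb
algebra. J. Math. Phys. {\bf 55} (2014), 111706; arXiv:1310.4791.

\bibitem[Br]{Br} R.~Brauer. On algebras which are connected with the semisimple continuous groups.
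Ann. of Math. (2) {\bf 38} (1937), 857--872.

\bibitem[DG]{DG} S.~Doty, A.~Giaquinto. The partial Temperley-Lieb algebra and its representations.
arXiv:2208.04296.

\bibitem[Gr]{Gr} J.~A.~Green. Polynomial representations of $GL_n$. Lecture Notes in Mathematics {\bf 830},
Springer, 1980.

\bibitem[GW]{GW} U.~Grimm, S.~O.~Warnaar. Solvable RSOS models based on the dilute BWM algebra.
Nuclear Phys. B {\bf 435} (1995), 482--504; arXiv:hep-th/9407046.

\bibitem[JRS]{JRS} J.~L.~Jacobsen, S.~Ribault, H.~Saleur. Spaces of states of the two-dimensional $O(n)$ and Potts
models. arXiv:2208.14298.

\bibitem[La]{La} T.~Y.~Lam. Lectures on modules and rings. Graduate Texts in Mathematics {\bf 189}, Springer, 1999.

\bibitem[MM]{MM} P.~Martin, V.~Mazorchuk. On the representation theory of partial Brauer algebras.
Q. J. Math. {\bf 65} (2014), 225--247; arXiv:1205.0464. Numbering refers to the arXiv version of May 2012.

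\bibitem[Nu]{Nu} M.~Nurcombe. The ghost algebra and the dilute ghost algebra. arXiv:2308.11966.

\bibitem[So]{So} L.~Solomon. Representations of the rook monoid. J. Algebra {\bf 256} (2002), 309--342.

\bibitem[St]{St} B.~Steinberg. M\"obius functions and semigroup representation theory II: Character formulas and
multiplicities. Adv. Math. {\bf 217} (2008), 1521--1557; arXiv:math/0607564.

\end{thebibliography}

\end{document}
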